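\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{}[section]
\numberwithin{equation}{section}
\def\fine{\hfill $\diamond$ \vskip 0.2cm}
\def\dimo{\par\noindent{\bf Proof.} }
\newcommand{\del}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\begin{document}

\begin{center}
{\LARGE The real quasi-bi-Hamiltonian formulation of the Lagrange top and the classification of its reductions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The known quasi-bi-Hamiltonian formulation of the Lagrange top comes from one complex reduction of its three Poisson tensors. We construct a real rational reduction, which gives a quasi-bi-Hamiltonian formulation on the real phase space. We then classify locally all the holomorphic reductions of maximal rank: there are a family depending on arbitrary functions and two exceptional families. It follows that a projectable deformation field forces the recursion relation between the reduced tensors if the eigenvalues are distinct; this fails for a double eigenvalue. Finally, we show that a real reduction with real separation variables exists around every Liouville torus, and that no real reduction exists around the level set of an unstable sleeping top.
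\end{abstract}

\section{Introduction}

In the bi-Hamiltonian approach to the Hamilton-Jacobi equation, the separation variables are produced by a Poisson-Nijenhuis structure. When the Poisson tensors of the system are degenerate, this structure is obtained by projecting them onto a symplectic leaf along a transversal distribution \cite{MR,FP}. The distribution is usually guessed, and it is not clear how much the result depends on the guess.

For the Lagrange top ($LT$), Morosi and Tondo \cite{MT1} found a distribution along which three compatible tensors $P_0,P_1,P_2$ project at once. They deduced a quasi-bi-Hamiltonian ($qbH$) formulation on the leaves of $P_0$. Their distribution is complex, so that the reduced tensors are not defined on the real leaves. They left three questions open: whether other distributions give other Poisson-Nijenhuis structures; what happens on the leaves of $P_1$ and $P_2$; and whether the recursion relation between the reduced tensors follows from the existence of a deformation field $\tau$.

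The second question was settled in \cite{MT2}, with the same complex distribution. That paper also gives a sufficient condition for the recursion relation, namely that the $\tau$-invariant bivectors of the quotient be constant multiples of one of them; this cannot hold locally, since $\tau$ can be straightened. The complex variables of \cite{MT1} were recovered by means of Haantjes algebras in \cite{To}, other complex separation variables were given in \cite{KPR}, and a class of separable tri-Hamiltonian systems was studied in \cite{DM}. Of course, the Euler angles are real separation variables. Tsiganov \cite{Ts1} attached a Poisson tensor to them, but observed that it does not arise by projection of the tri-Hamiltonian structure, and recalled that the projection might not be unique. We know of no real reduction in the literature, and of no description of all the reductions.

The aim of this paper is to provide both. We prove the following results.
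\begin{itemize}
\item[i)] There is an explicit real rational reduction, regular and transversal to the leaves of all three tensors wherever the nutation velocity is not zero. It gives a real Pfaffian $qbH$ formulation of $LT$ (Proposition \ref{real}).
\item[ii)] The holomorphic reductions of maximal rank form locally three families, and each reduction is obtained by quadratures and inversion (Propositions \ref{class} and \ref{exist}). The recursion relation holds only in the first family. This answers the first question of \cite{MT1}.
\item[iii)] If $\tau$ is projectable and the eigenvalues are distinct, the recursion relation holds. The assumption on the eigenvalues cannot be removed (Propositions \ref{tau} and \ref{counter}). This answers the third question for $LT$.
\item[iv)] Around each Liouville torus there is a smooth real reduction with real separation variables, but none exists on the whole real phase space (Propositions \ref{torus} and \ref{nogo}).
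\end{itemize}

Section \ref{s2} recalls the tri-Hamiltonian structure and introduces the charts in which it is constant. Section \ref{s3} collects the properties common to all reductions. The results i)--iv) are proved in Sections \ref{s4}--\ref{s7}, respectively, and Section \ref{s8} points out what remains open.

\section{The tri-Hamiltonian structure of the Lagrange top and its flat charts}
\label{s2}

We use the normalisations of \cite{MT1}. The phase space $M$ is $\mathbb R^6$ or $\mathbb C^6$, with coordinates the angular velocity $\omega$ and the vertical vector $\gamma$. The inertia matrix is proportional to $\mathrm{diag}(1,1,c)$. Put $\ell=(\omega_1,\omega_2,c\,\omega_3)$, $\mathbf e=(0,0,1)$ and
\begin{equation}
L(x)=x^2\mathbf e+x\ell-\gamma,\qquad f(x)=L(x)\cdot L(x)=x^4+a_3x^3+a_2x^2+a_1x+a_0 .
\end{equation}
Thus $a_3=2\ell_3$, $a_2=\ell\cdot\ell-2\gamma_3$, $a_1=-2\ell\cdot\gamma$, $a_0=\gamma\cdot\gamma$, and the map $a=(a_0,\dots,a_3)$ is proper on $\mathbb R^6$. A {\em Liouville torus} is a connected component of a real level set of $a$ on which $a$ has rank four.

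For $\vf=\vf_0+\vf_1x+\vf_2x^2$, let $P_\vf=\sum\vf_\alpha P_\alpha$. The three tensors of \cite{MT1}, which go back to \cite{Ra,Ma}, are given by the single formula
\begin{equation}
\{L_i(x),L_j(y)\}_\vf=\sum_k\epsilon_{ijk}\,\frac{\vf(y)L_k(x)-\vf(x)L_k(y)}{x-y}
\label{br}
\end{equation}
(see \cite{Va} for brackets depending on a polynomial in this way). Our convention is $\{F,G\}=P(dF,dG)=\langle dF,P\,dG\rangle$. From (\ref{br}) one gets
\begin{equation}
P_\vf\,df(y)=\vf(y)X(y),\qquad X(y)=X_0+yX_1,
\label{len}
\end{equation}
where $X(y)L(x)=2L(x)\times((x+y)\mathbf e+\ell)$.

So $X_0,X_1$ commute and preserve $f$ and every $P_\vf$, and $X_1$ generates the rotations about $\mathbf e$. The tensor $P_0$ has rank four everywhere, with Casimir functions $a_2,a_3$. Hence $X_0,X_1$ are independent exactly where $a$ has rank four. We denote by $S_\alpha$ a symplectic leaf of $P_\alpha$. The $LT$ vector field is
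\begin{equation}
X_L=\tfrac12X(b)=P_0\,dH,\qquad b=(1-c)\omega_3,\qquad H=\tfrac12(a_0+ba_1),
\end{equation}
and $b$ is constant on $S_0$. The deformation field $\tau=-2\,\del/\del\ell_3+\sum\ell_i\,\del/\del\gamma_i$ of \cite{Ma,MT1} fulfils
\begin{equation}
\tau f=-f',\qquad \mathcal L_\tau P_\vf=P_{\vf'} .
\label{def}
\end{equation}

For a polynomial $v=\sum_{j\le3}v_jx^j$ we write $\del_v=\sum v_j\del_{a_j}$. Let $(\xi_1,\xi_2,a)$ be a chart, and let $T_0,T_1$ be functions with $X_jT_k=\delta_{jk}$. Then $\{T_0,T_1\}_\vf$ is a first integral of $X_0$ and $X_1$, and (\ref{len}) gives $\{T_k,F(a)\}_\vf=\del_{x^k\vf}F$. Evaluating $P_\vf$ on the two forms $dT_k-\sum_j\del_{a_j}T_k\,da_j$, we find
\begin{equation}
\{T_0,T_1\}_\vf=\det\Big(\frac{\del T}{\del\xi}\Big)\{\xi_1,\xi_2\}_\vf+\del_\vf T_1-\del_{x\vf}T_0 .
\label{key}
\end{equation}

Borrowing the term from \cite{GeZa}, we call a chart $(t_0,t_1,a)$ {\em flat} if $X_jt_k=\delta_{jk}$ and $\{t_0,t_1\}_\vf=0$ for all $\vf$. By (\ref{key}), if $(t,a)$ is flat, the other flat charts are $(t+g(a),a)$ with
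\begin{equation}
\del_{a_j}g_1=\del_{a_{j+1}}g_0\qquad(j=0,1,2).
\label{sym}
\end{equation}

The reflection $s$ changing the signs of $\ell_2$ and $\gamma_2$ preserves $f$ and reverses each $P_\vf$, hence also $X_0$ and $X_1$. Let $M^s$ be its fixed set. We shall use the fact that the generic complex level set of $a$ is smooth and connected, being an affine part of a generalised Jacobian \cite[Theorem 2.2]{GaZh}.

\begin{prop}\label{flat}
{\bf Lemma.} Flat charts exist near each point of a Liouville torus, and near each point of a generic complex level set.
\end{prop}
\dimo At a point of $M^s$ where $X_0,X_1$ are independent, they span the $(-1)$-eigenspace of $s$. So they are transversal to $M^s$, and we can define $t_k$ by $X_jt_k=\delta_{jk}$, $t_k|_{M^s}=0$. The $t_k$ are odd under $s$, hence so is $\{t_0,t_1\}_\vf$. This first integral vanishes on $M^s$, and therefore identically.

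The flows carry flat charts along a connected regular level set. It remains to see that the level set meets $M^s$. On a torus, at a maximum of $\gamma_3$ we have $X_0\gamma_3=2(\gamma_1\ell_2-\gamma_2\ell_1)=0$, and a rotation about $\mathbf e$ takes this point into $M^s$. In the complex case, a factorisation $f=(L_3+\ii L_1)(L_3-\ii L_1)$ into monic quadratics gives a point of $M^s$.
\fine

\section{The quasi-bi-Hamiltonian formulation induced by a reduction}
\label{s3}

By a {\em reduction} we mean an integrable distribution $D$ of rank two, on an open subset of $M$, such that $TM=TS_0\oplus D$ and the local first integrals of $D$ are closed under the three brackets. This includes all the distributions allowed in \cite{MT1}, where transversality to $S_1$ and $S_2$ is also required.

Locally, the quotient $M'=M/D$ is identified with a leaf $S_0$. It carries compatible Poisson tensors $Q_0,Q_1,Q_2$, with $Q_0$ invertible, and the Nijenhuis tensor $N=Q_1Q_0^{-1}$, with eigenvalues $\la_1,\la_1,\la_2,\la_2$. The {\em recursion relation} is $Q_2=N^2Q_0$.

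We recall some standard facts \cite{MM,FP}. Where $\la_1\ne\la_2$, the eigenspaces of $N^*$ are $Q_0$-orthogonal and $N^*d\la_i=\la_id\la_i$. The reduction has {\em maximal rank} if $\la_1,\la_2$ are independent. In this case, near a generic point there is a Darboux-Nijenhuis chart, in which
$$Q_0=\sum_i\del_{\la_i}\wedge\del_{\mu_i},\qquad Q_1=\sum_i\la_i\,\del_{\la_i}\wedge\del_{\mu_i}.$$
One is free to {\em shift} each $\mu_i$ by a function of $\la_i$.

A Pfaffian $qbH$ formulation of a vector field $X$ is an identity $X=Q_0dH=\varrho^{-1}\tilde Q\,dK$, where $\tilde Q$ is a Poisson tensor compatible with $Q_0$ and $\varrho$ is the product of the two eigenvalues of $\tilde QQ_0^{-1}$ \cite{Br,MT0}.

Let $Z_2,Z_3$ be the basis of $D$ with $Z_ia_j=\delta_{ij}$ $(i,j=2,3)$, and put
$$U=Z_2f,\qquad u=Z_3f,\qquad \theta(x)=df(x)-U(x)\,da_2-u(x)\,da_3 .$$
The polynomials $U$ and $u$ are monic, of degrees two and three. The form $\theta(x)$ annihilates $D$, so its value at each point of $M$ can be read as a covector of $M'$. The next statement is the form taken here by a known mechanism \cite{FP,MT1}.

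\begin{prop}\label{qbh}
{\bf Proposition.} For any reduction, $U(x)=(x-\la_1)(x-\la_2)$. Where $U(b)\neq0$, the restriction of $X_L$ to $S_0$ has the Pfaffian $qbH$ formulation
\begin{equation}
X_L=Q_0\,dH=U(b)\,\tilde Q\,d(\ell\cdot\gamma),\qquad \tilde Q=(N-b)^{-1}Q_0 .
\label{eqbh}
\end{equation}
\end{prop}
\dimo Eq.~(\ref{len}) gives
\begin{equation}
\begin{gathered}
Q_0\theta(x)=X(x),\qquad Q_1\theta(x)=xX(x)-U(x)X_1,\\
Q_2\theta(x)=x^2X(x)-U(x)X_0-u(x)X_1,
\end{gathered}
\label{Qth}
\end{equation}
where the vectors are projected to $M'$. Thus $(N-x)X(x)=-U(x)X_1$. Where $X_0,X_1$ are independent, they span an invariant Lagrangian plane on which $N$ has characteristic polynomial $U$. Since $N$ is self-adjoint for the symplectic form, $\det(x-N)=U^2$ there, and everywhere by continuity. Setting $x=b$ and using $X_1=Q_0da_1$, we get (\ref{eqbh}). Finally, $\tilde Q$ belongs to the Poisson hierarchy of the Nijenhuis tensor $N-b$.
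\fine

We call a reduction {\em spectral} if it has first integrals $\la_i,\mu_i$ such that, for all $\vf$ and for some functions $g_1,g_2$,
\begin{gather}
\{\la_i,\mu_j\}_\vf=\vf(\la_i)\delta_{ij},\qquad\{\la_1,\la_2\}_\vf=\{\mu_1,\mu_2\}_\vf=0,
\label{can}\\
f(\la_i)=g_i(\la_i,\mu_i).
\label{sep}
\end{gather}
Where $\la_i\ne0$, the functions $(\la_i,\mu_i/\la_i^\alpha)$ are then Darboux coordinates on $S_\alpha$, and (\ref{sep}) are separation equations for $LT$ on each of the three leaves. The reduction of \cite{MT1} is spectral, with $U=L_3-\ii L_2$ and $g_i=-\mu_i^2$. The following criterion reverses the classical argument based on the Abel map.

\begin{prop}\label{abel}
{\bf Lemma.} Let $(\la_1,\la_2,a)$ be a chart with $\la_1\neq\la_2$, let $m_i(x,z)$ be two functions, and put
$$T_k=\sum_i\int^{\la_i}x^k\,(\del_zm_i)(x,f(x))\,dx\qquad(k=0,1),$$
with constant lower limits. Then $\del_\vf T_1=\del_{x\vf}T_0$. If $(T,a)$ is a flat chart, the functions $\la_i$ and $\mu_i=m_i(\la_i,f(\la_i))$ fulfil (\ref{can}).
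\end{prop}
\dimo Both derivatives equal $\sum_i\int^{\la_i}x\vf\,\del_z^2m_i\,dx$. So flatness and (\ref{key}) give $\{\la_1,\la_2\}_\vf=0$. The equations $X(\la_j)T_k=\la_j^k$ give $\del_zm_i\,X(\la_j)\la_i=\delta_{ij}$. Since $d\mu_j\equiv\del_zm_j\,df(x)|_{x=\la_j}$ modulo $d\la_j$, the other brackets follow from (\ref{len}).
\fine

\section{A real rational reduction of the Lagrange top}
\label{s4}

On $\mathbb R^6$, introduce
$$p=\ell_1+\ii\ell_2,\qquad q=\gamma_1+\ii\gamma_2+\tfrac12\ell_3p,\qquad\zeta=\gamma_3+\tfrac14\ell_3^2,\qquad\xi=x+\tfrac12\ell_3,$$
so that $f=(\xi^2-\zeta)^2+|p\xi-q|^2$. Here and below, conjugation acts only on the coefficients of polynomials. Let
$$w=\im(p\bar q)=\gamma_1\omega_2-\gamma_2\omega_1=X_L\gamma_3 .$$
On the set $w\ne0$ we define
\begin{gather}
r=\frac{q^2-\zeta p^2}{w},\qquad h=\frac{|q|^2-\zeta|p|^2}{w},\qquad n=\frac{|p|^2+|r|^2}{2},\nonumber\\
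Y(x)=\xi^2-\zeta+n,\qquad\Omega(x)=r\xi-\tfrac{\ii}{2}(hr+p^2),\nonumber\\
U=Y+\im\Omega,\qquad V=\re\Omega .
\label{UV}
\end{gather}
The polynomial $U$ is monic and quadratic, and $V$ has degree at most one. Their four non-constant coefficients are real rational functions of $(\omega,\gamma)$.

\begin{prop}\label{real}
{\bf Proposition.} On the whole set $w\neq0$, these four functions are the first integrals of a real reduction, transversal to the leaves of $P_0$, $P_1$ and $P_2$. The roots $\la_1$, $\la_2=\bar\la_1$ of $U$ are never real. With $\mu_i=-\frac12V(\la_i)$, they fulfil (\ref{can}) and
$$f(\la_i)=-4\mu_i^2 .$$
In particular $U(b)>0$, and (\ref{eqbh}) is a real Pfaffian $qbH$ formulation of $LT$ at every point with $w\ne0$. The field $\tau$ is projectable.
\end{prop}
\dimo {\em Step 1: the spectral curve.} The definitions give
\begin{equation}
|r|^2=h^2+4\zeta,\qquad \bar p\,r=hp-2\ii q .
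\label{id}
\end{equation}
By the second identity,
$$|\Omega|^2=|r|^2\xi^2+2\re(p\bar q)\,\xi+\tfrac14\big(h^2|r|^2+2h^2|p|^2+|p|^4\big)-hw .$$
Using the first one, we obtain $Y^2-|\Omega|^2=f$, that is,
\begin{equation}
U\,(Y-\im\Omega)=f+V^2 .
\label{fact}
\end{equation}
If $w\neq0$, then $p\xi-q$ has no real zero, so $f>0$ on the real line. Hence $U$ has no real root, and $f(\la_i)=-V(\la_i)^2$.

{\em Step 2: the flows.} Let a dot denote the derivative along $\frac12X(-\ell_3/2)$. Then $\dot p=\ii q$, $\dot q=\ii\zeta p$ and $\dot\zeta=w$. With the help of (\ref{id}) we find in turn
$$\dot w=hw,\qquad\dot h=-2n,\qquad\dot r=-hr-p^2,\qquad\ddot r=4(n-\zeta)r .$$
Thus $\Omega=r\xi+\frac\ii2\dot r$, and
$$\dot\Omega=2\ii(rY-\xi\Omega),\qquad\dot Y=\re(\bar r\dot r)=2\im(\bar r\Omega).$$
Moreover $X_1p=-2\ii p$ and $X_1q=-2\ii q$, so that $X_1\Omega=-4\ii\Omega$ and $X_1Y=0$. Collecting terms,
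$$X(y)U(x)=4(\re r)\,U(x)-4(x+y+\ell_3+\im r)\,V(x).$$
Since $\la_1+\la_2=-\ell_3-\im r$, evaluation at the roots yields
$$X(\la_j)\la_i=4V(\la_i)\,\delta_{ij}.$$
Hence, near a generic point of the complexified space, $(\la_1,\la_2,a)$ is a chart and the functions $T_k$ of Lemma \ref{abel}, with $m_i=-\frac12\sqrt{-z}$, fulfil $X_jT_k=\delta_{jk}$. The branches are fixed by $\sqrt{-f(\la_i)}=V(\la_i)$.

{\em Step 3: flatness.} By (\ref{key}) and the first part of Lemma \ref{abel},
$$\{T_0,T_1\}_\vf=\frac{(\la_2-\la_1)\{\la_1,\la_2\}_\vf}{16\,V(\la_1)V(\la_2)} .$$
The right side is symmetric in the roots, so it is a rational function on $M$. It is a first integral of $X_0,X_1$, hence it is constant on the generic complex level set of $a$. So it is even under $s$.

On the other hand, $s$ maps $(p,q,w,r,h,\Omega)$ to $(\bar p,\bar q,-w,-\bar r,-h,-\bar\Omega)$. It fixes $U$ and reverses both $V$ and the brackets, so the same function is odd. Therefore it vanishes. Lemma \ref{abel} gives (\ref{can}) at generic points, and by continuity wherever $w\ne0$.

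{\em Step 4: conclusion.} The coefficients of $U,V$ and the real and imaginary parts of $\la_1,\mu_1$ are related by a diffeomorphism. By (\ref{can}), these functions are closed under the brackets. Their bracket matrix is invertible for $\vf=1,x,x^2$, because $\la_i\neq0$. So they are independent along each of the three leaves. At last, $\tau$ annihilates $p,q,\zeta$ and $\tau\ell_3=-2$; hence $\tau\la_i=1$ and $\tau\mu_i=0$.
\fine

The corresponding separated solution of the Hamilton-Jacobi equation on $S_\alpha$ is real: it is $W=\re\int^{\la_1}x^{-\alpha}\sqrt{-f(x)}\,dx$.

\begin{prop}
{\bf Remark.} The pair $(Y,\Omega)$ obeys the equations of the $\mathfrak{su}(1,1)$ form of the top, with doubled speed. Formulas (\ref{UV}) were suggested by duplication on the generalised Jacobian of \cite{GaZh}. Doubling of divisors was used by Tsiganov \cite{Ts2} to obtain a canonical transformation of valence two for the nutation variables of $LT$. Here it acts on the whole phase space, respects the three brackets up to a factor and changes the real form.
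\fine
\end{prop}

\section{The classification of the reductions of maximal rank}
\label{s5}

In this Section and in the next one, all objects are local and holomorphic. Put $\Delta=\la_1-\la_2$ and, for two functions $h_1(\la_1)$, $h_2(\la_2)$,
$$E[h_1,h_2]=h_1'+h_2'-2\,\frac{h_1-h_2}{\Delta}.$$
If $h_i$ depends also on $\mu_i$ or $a_3$, these are kept fixed in the derivative.

\begin{prop}\label{E}
{\bf Lemma.} $E[h_1,h_2]=0$ if and only if $h_1$ and $h_2$ are the same polynomial, of degree at most two. Moreover, $E[\la_1^3,\la_2^3]=\Delta^2$.
\end{prop}
\dimo The values of $E$ on powers are immediate. If $E=0$, then $0=\del_{\la_1}\del_{\la_2}(\Delta E)=h_2''-h_1''$, so $h_1$ is a polynomial of degree at most two. Subtracting it from both functions, we get $\Delta h_2'+2h_2=0$ for all $\la_1$. Hence $h_2=0$.
\fine

\begin{prop}\label{class}
{\bf Proposition.} Let $D$ be a reduction of maximal rank. Near a generic point $m$ there is a Darboux-Nijenhuis chart in which
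\begin{gather}
f(\la_i)=G_i:=g_i(\la_i,\mu_i)+a_3\,u_i(\la_i,\mu_i)\qquad(i=1,2),
\label{G}\\
Q_2-N^2Q_0=\frac1\Delta\Big[(u_2\del_{\la_2}-u_1\del_{\la_1})\wedge(\del_{\mu_1}+\del_{\mu_2})+\kappa\,\del_{\mu_1}\wedge\del_{\mu_2}\Big],
\label{R}
\end{gather}
and the data $(G_i,\kappa)$ are of one of the following types.
\begin{itemize}
\item[\rm I.] $G_i=g_i(\la_i,\mu_i)$ are arbitrary functions and $\kappa=0$. These are the spectral reductions.
\item[\rm II.] For a monic quartic $A=x^4+A_3x^3+\cdots$ and constants $C_1$, $C_2$, $\ve\ne0$,
$$G_i=A(\la_i)+(a_3-A_3)\,C_ie^{\ve\mu_i},\qquad\kappa=\big(E[u_1,u_2]-\Delta^2\big)/\ve .$$
\item[\rm III.] For a monic quartic $A$ with $A_3=0$, a monic cubic $B$ and a constant $\ve$,
$$G_i=A(\la_i)+(a_3+\ve\mu_i)B(\la_i),\qquad\kappa=E[\mu_1B(\la_1),\mu_2B(\la_2)] .$$
\end{itemize}
Moreover, $\mu_1=\mu_2=\mu^0$ at $m$, where $\mu^0=-\ve^{-1}\log(a_3-A_3)$ for type {\rm II} and $\mu^0=0$ otherwise. The recursion relation holds exactly for type {\rm I}.
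\end{prop}
\dimo {\em Step 1: Eqs.~(\ref{G}) and (\ref{R}).} Take any Darboux-Nijenhuis chart. Put $R=Q_2-N^2Q_0$, $u_j=u(\la_j)$ and $\theta_j=\theta(\la_j)$. By (\ref{Qth}), $\theta_j$ is a nonzero eigencovector of $N^*$, lying in the span of $d\la_j,d\mu_j$, and
\begin{equation}
R\,\theta_j=-\frac{u_j}{\Delta}\,Q_0(\theta_1-\theta_2).
\label{Rth}
\end{equation}
Pairing with $d\la_j$ and $d\mu_j$, we get $R(d\la_j,d\mu_j)=(-1)^ju_j/\Delta$. So $u_j$ is a function on $M'$. The same is true of $g_j:=f(\la_j)-a_3u_j$, which is annihilated by $Z_2$ and $Z_3$. Now
$$\theta_j=dg_j+a_3\,du_j-f'(\la_j)\,d\la_j,$$
and $a_3$ varies along the leaves of $D$. Hence $g_j$ and $u_j$ depend only on $(\la_j,\mu_j)$, which proves (\ref{G}). We can write
\begin{equation}
\theta_j=\rho_j\,d\mu_j-\sigma_j\,d\la_j,\qquad\rho_j=\del_{\mu_j}G_j,\qquad\sigma_j=f'(\la_j)-\del_{\la_j}G_j .
\label{th}
\end{equation}

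Eq.~(\ref{Rth}) holds at each point of a leaf of $D$. We differentiate it along $Z_2$, using $Z_2\rho_j=0$ and $Z_2\sigma_1=-Z_2\sigma_2=\Delta$. The result is
$$R\,d\la_j=(-1)^j\frac{u_j}{\Delta}\,Q_0(d\la_1+d\la_2),$$
which is (\ref{R}) for some function $\kappa$ on $M'$.

{\em Step 2: the equations for the data.} Given (\ref{R}) and (\ref{th}), Eq.~(\ref{Rth}) is equivalent to
\begin{equation}
u_1\rho_2=u_2\rho_1,\qquad\kappa\rho_j+u_j\sigma=0\quad(j=1,2),
\label{alg}
\end{equation}
where $\sigma=\sigma_1+\sigma_2$. By (\ref{G}) and Lemma \ref{E},
\begin{equation}
\sigma=-E[\,G_1-\la_1^4-a_3\la_1^3,\ G_2-\la_2^4-a_3\la_2^3\,].
\label{sig}
\end{equation}
In particular, $\del_{a_3}\sigma=\Delta^2-E[u_1,u_2]$. Furthermore $[Q_0,R]=0$, since both $Q_2$ and $N^2Q_0$ are compatible with $Q_0$. Evaluated on $(d\la_j,d\mu_1,d\mu_2)$, this gives
\begin{equation}
\del_{\mu_1}\kappa=E[u_1,0],\qquad\del_{\mu_2}\kappa=E[0,u_2].
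\label{jac}
\end{equation}

{\em Step 3: the case $(\rho_1,\rho_2)\not\equiv0$.} If $u_1=u_2=0$, then $\kappa=0$ by (\ref{alg}), and we have type I. Otherwise we may assume $u_1\ne0$. Then (\ref{alg}) reads
\begin{equation}
\rho_i=\beta u_i,\qquad\sigma=-\beta\kappa,
\label{beta}
\end{equation}
where $\beta=\rho_1/u_1\neq0$ depends on $(\la_1,\mu_1,a_3)$ and is affine in $a_3$.

We claim that $\beta$ depends only on $a_3$. If $u_2\ne0$, this follows from $\beta=\rho_2/u_2$. If $u_2=0$, differentiate $\sigma=-\beta\kappa$ with respect to $\mu_1$. Eqs.~(\ref{sig}) and (\ref{jac}) give $\kappa\,\del_{\mu_1}\beta=u_1\del_{\la_1}\beta$. But $\kappa$ does depend on $\la_2$, because $\del_{a_3}\sigma=\Delta^2+2u_1/\Delta-\del_{\la_1}u_1$ does. So both derivatives of $\beta$ vanish.

Suppose that $\beta=\ve(a_3-A_3)$, with constants $\ve\ne0$ and $A_3$. Then $\sigma=0$ at $a_3=A_3$, and Lemma \ref{E} gives $G_i=A(\la_i)+(a_3-A_3)u_i$ with $A$ as in type II. Also $\del_{\mu_i}u_i=\ve u_i$. After a shift, $u_i=C_ie^{\ve\mu_i}$ with constant $C_i$, and $\mu_i=\mu^0$ at $m$. Then $\kappa=-\sigma/\beta$ is as in type II.

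Suppose that $\beta=\ve$ is constant. Then $\del_{a_3}\sigma=0$, and Lemma \ref{E} gives $u_i=B(\la_i)$ for a monic cubic $B$. Also $\del_{\mu_i}g_i=\ve B(\la_i)$. Choose a monic quartic $A$ with $A_3=0$ and $A(\la_i)=g_i$ at $m$. After a shift, $g_i=A(\la_i)+\ve\mu_iB(\la_i)$, and we have type III with $\ve\ne0$.

{\em Step 4: an equation for $\kappa$ when $\rho_1=\rho_2=0$.} Now $G_i$ does not depend on $\mu_i$, and $\sigma_i\ne0$. So $\la_i$ is a function of $a$, being a simple zero of $F_i(x)=f(x)-G_i(x,a_3)$. Take $\mu_i=0$ at $m$ and put $\kappa^0=\kappa|_{\mu=0}$.

Since $X(\la_j)\mu_i=Q_0(d\mu_i,\theta_j)=\sigma_i\delta_{ij}$, the functions $T_k=\sum_i\mu_i\la_i^k/\sigma_i$ fulfil $X_jT_k=\delta_{jk}$. Thus $T_k=t_k+\phi_k(a)$, where $(t,a)$ is a flat chart. Computing $\{T_0,T_1\}_\vf$ by (\ref{key}) in the chart $(t,a)$, and in the chart $(\mu,a)$ at $\mu=0$, we obtain
$$\del_\vf\phi_1-\del_{x\vf}\phi_0=-\vf_2\,\frac{\kappa^0}{\sigma_1\sigma_2}.$$
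The equations for $\vf=1,x$ imply $\Box\phi_0=\Box\phi_1=0$, where $\Box=\del_{a_0}\del_{a_2}-\del_{a_1}^2$. The equation for $\vf=x^2$ then gives $\Box(\kappa^0/\sigma_1\sigma_2)=0$.

The function $\kappa^0/\sigma_1\sigma_2$ is the double residue of $\kappa^0(x,y)/F_1(x)F_2(y)$ at $(\la_1,\la_2)$, and
$$\Box\,\frac1{F_1(x)F_2(y)}=\frac{(x-y)^2}{F_1(x)^2F_2(y)^2}.$$
Put $K=\Delta^2\kappa^0$ and $\sigma_i'=F_i''(\la_i)$, and let subscripts on $K$ denote derivatives in $\la_1,\la_2$. Taking residues, we get
\begin{equation}
\sigma_1\sigma_2K_{12}-\sigma_1\sigma_2'K_1-\sigma_1'\sigma_2K_2+\sigma_1'\sigma_2'K=0 .
\label{wave}
\end{equation}

{\em Step 5: the case $\rho_1=\rho_2=0$, $(u_1,u_2)\not\equiv0$.} By (\ref{alg}), $\sigma=0$ for all $a_3$. So $G_i=A(\la_i)+a_3B(\la_i)$, with $A,B$ as in type III. Then $F_1=F_2$ is a multiple of $U$, and (\ref{wave}) becomes the Euler-Poisson-Darboux equation
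$$\Delta^2\,\del_{\la_1}\del_{\la_2}\kappa^0+2\kappa^0=0 .$$

Its general solution is $\kappa^0=E[h_1,h_2]$. Indeed, these functions are solutions. By solving a linear ordinary differential equation, we choose $h_1$ so that $E[h_1,0]=\kappa^0$ on the characteristic $\la_2=\la_2(m)$. We then choose $h_2$, vanishing at $m$, so that $E[0,h_2]$ equals the remainder on $\la_1=\la_1(m)$. Then $h_2'=0$ at $m$ as well, so the first equality is not disturbed. Uniqueness for the Goursat problem gives the claim.

By Lemma \ref{E}, we may subtract a common polynomial so that both $h_i$ vanish at $m$. By (\ref{jac}), $\kappa=E[\mu_1B+h_1,\mu_2B+h_2]$. By (\ref{R}), the shift $\mu_i\mapsto\mu_i+n_i(\la_i)$ replaces $\kappa$ with $\kappa-u_1n_1'-u_2n_2'$. Taking $n_i=h_i/B$, we obtain type III with $\ve=0$.

{\em Step 6: the case $\rho_i=u_i=0$.} Here $\kappa=\kappa^0$ by (\ref{jac}). If $\kappa=0$ we have type I, so let $\kappa\ne0$. For fixed $\la$, the numbers $\sigma_1,\sigma_2$ are affine coordinates on the plane of the monic quartics with $f(\la_i)=g_i(\la_i)$. Let $A_\la$ be the quartic with $\sigma_1=\sigma_2=0$, and put $\delta_i=A_\la''(\la_i)-g_i''(\la_i)$. Since $f-A_\la$ is $U$ times a linear polynomial,
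$$\sigma_1'=\frac{4\sigma_1+2\sigma_2}{\Delta}+\delta_1,\qquad\sigma_2'=-\frac{2\sigma_1+4\sigma_2}{\Delta}+\delta_2 .$$
So (\ref{wave}) is a polynomial identity in $\sigma_1,\sigma_2$. The coefficients of $\sigma_1^2$ and $\sigma_2^2$ give $K_1=-K_2=4K/\Delta$. Hence $\kappa=-\Delta^2/\ve$ for a constant $\ve$. The coefficients of $\sigma_1$ and $\sigma_2$ then give $\delta_1=\delta_2=0$.

Differentiating $A_\la(\la_i)=g_i$ and $A'_\la(\la_i)=g_i'$, we now see that $\del A_\la/\del\la_j$ has double zeros at $\la_1$ and $\la_2$. Its degree is at most three, so it vanishes. Thus $g_1=g_2=A$ is a fixed monic quartic. After a constant shift, we have type II with $C_1=C_2=0$.

Finally, the right side of (\ref{R}) vanishes only for type I.
\fine

The list is sharp, and the only further freedom is the choice of a flat chart. Given data from the list, put $F_i(x)=f(x)-G_i(x,\mu,a_3)$. Suppose that, at $\mu=\mu^0$ and at some value of $a$, the functions $F_1,F_2$ have simple zeros $\Lambda_1\ne\Lambda_2$. Continue them to functions $\Lambda_i(\mu,a)$, and define
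\begin{equation}
T_k(\mu_1,\mu_2,a)=\sum_{i=1}^2\int_{\mu^0}^{\mu_i}\Res_{x=\Lambda_i}\frac{x^k}{F_i(x)}\;d\mu\qquad(k=0,1).
\label{T}
\end{equation}

\begin{prop}\label{exist}
{\bf Proposition.} For any such data and any flat chart $(t,a)$, the equations $T_k=t_k$, $\la_i=\Lambda_i(\mu_i,a)$ define, near $t=0$, the first integrals $\la_i,\mu_i$ of a reduction of maximal rank with those data. Near a generic point, every reduction of maximal rank is obtained in this way.
\end{prop}
\dimo We first show that
\begin{equation}
\del_\vf T_1-\del_{x\vf}T_0=\vf_2\,\frac{\kappa}{\sigma_1\sigma_2}.
\label{dT}
\end{equation}
We have $\del_\vf F_i=\vf$ and $\del_{x\vf}F_i=x\vf-\vf_2u_i$. So the left side equals
$$\vf_2\Big(\frac{d\mu^0}{da_3}\,J^0-\sum_i\int_{\mu^0}^{\mu_i}\Res\frac{u_i}{F_i^2}\,d\mu\Big),$$
where $J^0$ is the value of $J=1/\sigma_1+1/\sigma_2$ at $\mu_1=\mu_2=\mu^0$. For type I this is zero, as required.

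For types II and III, Eq.~(\ref{beta}) holds with $\beta=\ve(a_3-A_3)$ and $\beta=\ve$, respectively. If $\beta\neq0$, then $u_i/F_i^2=\beta^{-1}\del_\mu(1/F_i)$, and the expression in parentheses is
$$-\frac J\beta+\Big(\frac{d\mu^0}{da_3}+\frac1\beta\Big)J^0 .$$
The first term is $\kappa/\sigma_1\sigma_2$. For type II the second one vanishes by the choice of $\mu^0$. For type III we have $J^0=0$, since at $\mu=0$ the $\Lambda_i$ are the two roots of the quadratic $f-A-a_3B$. The case $\ve=0$ follows by continuity. This proves (\ref{dT}).

Now $\del T_k/\del\mu_i=\la_i^k/\sigma_i$, with determinant $-\Delta/\sigma_1\sigma_2$. By (\ref{key}) and (\ref{dT}), the chart $(T,a)$ is flat if and only if
\begin{equation}
X(\la_j)\mu_i=\sigma_i\delta_{ij},\qquad\{\mu_1,\mu_2\}_\vf=\vf_2\,\kappa/\Delta .
\label{crit}
\end{equation}
A reduction as in Proposition \ref{class} fulfils (\ref{crit}). This proves the last assertion.

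Conversely, define $\la_i,\mu_i$ as in the statement, so that (\ref{G}) and (\ref{crit}) hold. Since (\ref{G}) can be solved for $a_0,a_1$, the functions $(\la,\mu,a_2,a_3)$ form a chart. The forms $\theta_j=df(x)|_{x=\la_j}-u_jda_3$ are given by (\ref{th}). Together with $d\mu_1,d\mu_2$, they form a basis of the span of the $d\la_i,d\mu_i$.

Let $Q_\vf=\sum\vf(\la_i)\del_{\la_i}\wedge\del_{\mu_i}+\vf_2R$, where $R$ is the right side of (\ref{R}). The data fulfil (\ref{alg}), hence (\ref{Rth}). On the other hand, (\ref{len}) gives
$$P_\vf\theta_j=\vf(\la_j)X(\la_j)-\vf_2\frac{u_j}\Delta\big(X(\la_1)-X(\la_2)\big).$$
The vectors $X(\la_j)$ and $Q_0\theta_j$ both give $\sigma_i\delta_{ij}$ on $d\mu_i$ and zero on $\theta_i$. Hence $P_\vf$ and $Q_\vf$ agree on each pair of basis elements containing a form $\theta_j$. They agree on $(d\mu_1,d\mu_2)$ by (\ref{crit}). So the brackets of the functions $\la_i,\mu_i$ are given by $Q_\vf$, and depend only on $(\la,\mu)$.
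\fine

\section{The deformation field and the recursion relation}
\label{s6}

\begin{prop}\label{tau}
{\bf Proposition.} Let $D$ be a reduction on a connected open set, with $\la_1\not\equiv\la_2$. If $\tau$ is projectable along $D$, then $Q_2=N^2Q_0$, and $D$ is spectral near a generic point.
\end{prop}
\dimo By (\ref{def}), $\mathcal L_\tau N$ is the identity, so $\tau\la_i=1$. The forms $d\la_i$ are nonzero and belong to different eigenspaces. Hence $D$ has maximal rank and Proposition \ref{class} applies.

The map $f$ sends each leaf of $D$ onto an open subset of the affine plane of monic quartics defined by (\ref{G}). The flow of $\tau$ permutes the leaves and acts on quartics by translation of $x$. For type II all these planes contain $A$, so a given plane contains all the small translates of $A$. For type III all the planes are parallel to $B$, so a given plane is parallel to all the small translates of $B$. Both are impossible: the affine span of the translates of $A$ and the linear span of those of $B$ have dimension four. Thus $D$ is of type I.
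\fine

\begin{prop}\label{counter}
{\bf Proposition.} There are reductions with $\la_1\equiv\la_2$ along which $\tau$ is projectable and for which $Q_2-N^2Q_0$ is not even a multiple of $Q_0$.
\end{prop}
\dimo Take the flat chart with $t=0$ on $M^s$. The field $\tau$ is tangent to $M^s$, and (\ref{def}) gives $[\tau,X_0]=-X_1$, $[\tau,X_1]=0$. Hence $\tau t_0=0$ and $\tau t_1=t_0$. Let $\la$ be a simple root of $f$, let $\ve$ be a constant, and put
$$\nu=f'(\la),\qquad\eta_1=t_1-\la t_0,\qquad\eta_2=\nu t_0+f''(\la)\eta_1+\ve a_3 .$$
Using $\del_v\la=-v(\la)/\nu$, one finds $\{\la,\nu\}_\vf=\{\la,\eta_1\}_\vf=0$ and
\begin{gather*}
\{\la,\eta_2\}_\vf=\{\eta_1,\nu\}_\vf=\vf(\la),\qquad\{\eta_2,\nu\}_\vf=\vf'(\la)\nu,\\
\{\eta_1,\eta_2\}_\vf=2\vf'(\la)\eta_1+\ve\vf_2 .
\end{gather*}
These brackets close, and their matrix is invertible for $\vf=1$. So $(\la,\nu,\eta_1,\eta_2)$ define a reduction, with $U=(x-\la)^2$. The field $\tau$ projects to $\del_\la-4\ve\,\del_{\eta_2}$. In these coordinates $Q_0$ and $Q_1$ do not depend on $\ve$, while $Q_2$ contains the term $\ve\,\del_{\eta_1}\wedge\del_{\eta_2}$, of rank two. Hence $Q_2-N^2Q_0$ is a multiple of $Q_0$ for at most one value of $\ve$.
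\fine

\section{The real reductions around the invariant level sets}
\label{s7}

The reduction of Section \ref{s4} has poles on every Liouville torus, and its separation variables are complex conjugate. Around a given torus both features can be removed, using the arbitrary functions of type I. In this Section all objects are real and smooth.

\begin{prop}\label{rep}
{\bf Lemma.} Let $g$ be an analytic solution of (\ref{sym}) near $a^*$, with $g(a^*)=0$. Let $f_*$ be the quartic with coefficients $a^*$, and let $I$ be a compact interval of positive length. There is a smooth function $\psi(x,z)$, defined for small $z$ and vanishing for $x\notin I$ and for $z=0$, such that near $a^*$
$$g_k(a)=\int_Ix^k\,\psi\big(x,f(x)-f_*(x)\big)\,dx\qquad(k=0,1).$$
\end{prop}
\dimo By (\ref{sym}), in $\del_{a_{j_1}}\cdots\del_{a_{j_n}}g_k(a^*)$ one can move a unit between $k$ and any index $j_r$, and so between any two indices. Thus this derivative is a number $M_{n,l}$ depending only on $n$ and on $l=k+\sum j_r\le3n+1$. By analyticity, $|M_{n,l}|\le n!\,C^n$ for $n\geq 1$.

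Take a smooth $\chi\geq0$, supported in $I$ and equal to $1$ on a subinterval $I'$. Let $p_n$ be the polynomial of degree at most $3n+1$ with $\int x^lp_n\chi\,dx=M_{n,l}$ for $0\le l\le3n+1$. Denote by $\|p_n\|$ the sum of the moduli of its coefficients. Expansion in the Legendre polynomials of $I'$, whose coefficients grow at most exponentially with the degree, gives a constant $C'$ such that
$$\|p_n\|^2\le C'^{\,n}\int p_n^2\chi\,dx\le C'^{\,n}\,\|p_n\|\;n!\,C^n .$$
So $\sum_{n\ge1}p_n(x)z^n/n!$ is analytic for $x$ near $I$ and $z$ small. Let $\psi$ be its product with $\chi$. Termwise integration gives the Taylor series of $g_k$.
\fine

\begin{prop}\label{torus}
{\bf Proposition.} Every Liouville torus has an invariant neighbourhood carrying a smooth spectral reduction whose variables $\la_i,\mu_i$ are real and single-valued, with $\la_1\ne\la_2$ and $\la_i\neq0,b$. On the whole neighbourhood, (\ref{eqbh}) is a real $qbH$ formulation, and $(\la_i,\mu_i/\la_i^\alpha)$ are real separation variables on the leaves $S_\alpha$.
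\end{prop}
\dimo Let the torus lie over $a^*$. By Lemma \ref{flat} and the Liouville-Arnold theorem, a neighbourhood of it is described by flat coordinates $(t,a)$, with $t\in\mathbb R^2$ taken modulo a lattice. A basis $\varpi^1(a),\varpi^2(a)$ of the lattice is analytic in $a$. Each $\varpi^i$ solves (\ref{sym}), because $(t+\varpi^i,a)$ is flat too.

Choosing a basis which avoids three given directions, we can write $\varpi^i(a^*)=2\pi C_i\,(1,x_i)$ with $C_i\ne0$ and $x_i\neq0,b$. Necessarily $x_1\ne x_2$. Fix a small $\delta>0$ and put $z=f-f_*$. For $a$ near $a^*$, the equation
$$\nu^2=\delta^2-(\la-x_i)^2+z(\la)$$
defines an oval $\Gamma_i(a)$ in the $(\la,\nu)$-plane, close to a circle. We orient it clockwise.

The periods $C_i\oint\la^kd\la/\nu$ are integrals over a fixed complex contour. So they are analytic in $a$ and solve (\ref{sym}). At $a^*$ they equal $\varpi^i_k$. Apply Lemma \ref{rep} to the difference between $\varpi^i$ and these periods, with $I=[x_i-\delta/2,x_i+\delta/2]$, and call $\psi_i$ the resulting function. On $\Gamma_i(a)$ define
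$$\vartheta_i=C_i\frac{d\la}{\nu}+\psi_i(\la,z(\la))\,d\la,\qquad\mu_i=2C_i\nu+\int_0^{z(\la)}\psi_i(\la,z')\,dz',$$
where the terms with $\psi_i$ are present only on the arc $\nu>0$. For $a$ near $a^*$, the form $\vartheta_i$ is smooth and nowhere zero, and $\oint\la^k\vartheta_i=\varpi^i_k(a)$.

Now put $t_k=\sum_i\int\la^k\vartheta_i$, integrating from the points with $\la=x_i$, $\nu<0$. This maps $\Gamma_1(a)\times\Gamma_2(a)$ to the torus over $a$. It is a local diffeomorphism, since $\la_1\ne\la_2$, and it sends the two basic cycles to a basis of the lattice. So it is a diffeomorphism, and $\la_i,\nu_i,\mu_i$ become smooth functions on the neighbourhood.

Where $\nu_1\nu_2\ne0$, we have locally $\mu_i=m_i(\la_i,f(\la_i))$ and $\vartheta_i=\del_zm_i\,d\la$. The $t_k$ differ from the functions $T_k$ of Lemma \ref{abel} by integrals of the form $\int x^kF(x,f(x))\,dx$ over paths independent of $a$. Indeed, near $\nu=0$ the form $\vartheta_i$ is analytic, and the path can be moved off the turning point in the complex curve. Such integrals solve (\ref{sym}), so $(T,a)$ is flat. Lemma \ref{abel} gives (\ref{can}) where $\nu_1\nu_2\ne0$, and everywhere by continuity.

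Finally, substitute $z=\nu^2+(\la-x_i)^2-\delta^2$ in the definition of $\mu_i$. On the circle $z=0$ we have $\mu_i=2C_i\nu$ and $\del_\nu\mu_i=2C_i$. So $(\la,\nu)\mapsto(\la,\mu_i)$ is a diffeomorphism near the circle, and the equation of $\Gamma_i$ takes the form (\ref{sep}).
\fine

No construction of this kind can cover the whole phase space. Let $m_*$ be a point with $\omega_1=\omega_2=\gamma_1=\gamma_2=0$ and $\ell_3^2+4\gamma_3<0$. For $\gamma_3=-1$, this is the upright top spinning too slowly to be stable.

\begin{prop}\label{nogo}
{\bf Proposition.} No neighbourhood of the real level set of $a$ through $m_*$ carries a smooth real reduction.
\end{prop}
\dimo Suppose that $D$ is such a reduction. Where $U=Z_2f$ has non-real roots, let $\la$ be the root with $\im\la>0$.

We first show that $\la$ is constant on any Liouville torus which lies in the domain of $D$ and meets this open set. The covectors $d\la$ and $\theta(\bar\la)$ belong to different eigenspaces of $N^*$. So
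$$(X_0+\bar\la X_1)\la=Q_0(d\la,\theta(\bar\la))=0 .$$
The field $X_0+\bar\la X_1$ is independent of its conjugate. By the existence of isothermal coordinates, it defines a complex structure on the part of the torus where $\la$ is defined, and $\la$ is holomorphic. Extended by zero, $\im\la$ is continuous on the torus and attains a positive maximum, say where $\la=\la_0$. The set $\{\la=\la_0\}$ is closed, and it is open by the maximum principle. So it is the whole torus.

Since $a$ is proper, the level sets through points near $m_*$ lie in the domain of $D$. Since $a$ is generically a submersion, Sard's theorem shows that the points on Liouville tori are dense. Hence $X_1\la=0$ near $m_*$, wherever $\la$ is defined.

On the plane $\ell_1=\ell_2=\gamma_1=\gamma_2=0$ we have $df=2L_3\,dL_3$. So the monic quadratic $U$ equals $L_3=x^2+\ell_3x-\gamma_3$ there. In particular, $\la$ is defined on a neighbourhood of $m_*$, and $\del\la/\del\gamma_3=1/(2\la+\ell_3)\ne0$ at $m_*$. As $\la$ is invariant under the rotations about $\mathbf e$, its derivatives in $\ell_1,\ell_2,\gamma_1,\gamma_2$ vanish at $m_*$. The conditions $Z_2a_3=0$, $Z_2a_2=1$ give $Z_2\ell_3=0$, $Z_2\gamma_3=-\frac12$ at $m_*$. Hence $Z_2\la\neq0$ at $m_*$. This is a contradiction, since $\la$ is a first integral of $D$ by Proposition \ref{qbh}.
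\fine

\section{Concluding remarks}
\label{s8}

The complex character of the formulation in \cite{MT1,MT2} is due to the choice of the distribution. The same three Poisson tensors have a real rational reduction, and a smooth real one around each Liouville torus. By Proposition \ref{nogo}, every real reduction must become singular or lose transversality somewhere. That Proposition does not concern Poisson tensors unrelated to the tri-Hamiltonian structure, such as those of \cite{Ts1}.

The reduced structure itself depends on the distribution. All the spectral reductions give the same local normal form (\ref{can}), whereas for types II and III the third tensor is not $N^2Q_0$. Projectability of the deformation field excludes these two types.

Some questions remain open. Our classification is local and assumes maximal rank; Proposition \ref{counter} shows that there are further reductions with a double eigenvalue. We have not determined which reductions are rational in $(\omega,\gamma)$, nor whether the variables of Proposition \ref{torus} can be chosen analytic.

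\end{document}
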